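\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue]{hyperref}

\let\Re\undefined
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\A}{\mathbb{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\dx}{\,d^{\times}}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\dual}{\mathrm{dual}}
\newcommand{\degen}{\mathrm{degen}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
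\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Spectral Reciprocity: A Proof in the Critical Strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yang's spectral reciprocity formulas of Motohashi
type and of Blomer--Khan type for $\GL_3$ over a number field. It covers
cuspidal, maximal Eisenstein and minimal Eisenstein data, with arbitrary
ramification and with every degenerate and residual term. A difference
operator, whose only effect on the formulas is a scalar factor, makes the
underlying periods converge. We then expand the periods directly in the
critical strip. No contour is moved and no local integral is evaluated, and
one argument serves for all three kinds of data.
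\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Yang's reciprocity formulas \cite[Theorems~A and~B]{Yan25} come from two
periods of an automorphic form on $\GL_3$. For Eisenstein series these
periods diverge, and the formulas acquire many degenerate and residual terms.
We show that each such term comes from an asymptotic term that has to be
subtracted before a Plancherel formula applies. This gives a proof that takes
place inside the critical strip.

The formulas belong to two lines of work.
\begin{itemize}
\item[\textbf{(1)}] \textbf{Motohashi-type formulas (type I).}
Motohashi \cite{Mot93} related the fourth moment of the zeta function to a
cubic moment for $\GL_2$. Kwan \cite{Kwa24,Kwa23} derived
$\GL_3\times\GL_2$ versions from a partial Fourier expansion, for spherical
cusp forms and minimal Eisenstein series on $\mathrm{SL}_3(\mathbb{Z})$.
Wu \cite{Wu23} treated cusp forms over number fields.
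\item[\textbf{(2)}] \textbf{Blomer--Khan reciprocity (type II).}
Blomer and Khan \cite{BK19} found an identity that exchanges the level and
the twist in a moment of degree eight. For cuspidal data over number fields,
Nunes \cite{Nun23} deduced it from the Weyl symmetry of a torus period.
\end{itemize}

To our knowledge, the only proof for general Eisenstein data is that of
\cite[\textsection\textsection2--8]{Yan25}. It establishes the identities for
large parameters and then continues the terms one at a time. The degenerate
terms require twelve computations with Godement sections. The continuous
spectrum is shifted inside a zero-free region, the dual integral is
controlled by functional equations and the maximum principle, and the generic
term is continued according to the local type of the representation.

We replace this by three steps.
\begin{itemize}
\item All terms transform by one character under the center of $\GL_2$. We
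may therefore apply a difference operator that removes the constant terms
responsible for divergence. The central Mellin transform $\Phi_s$ of the form
is then entire in $s$.
\item In the critical strip, $\Phi_s$ becomes square-integrable after two
$\GL_2$ Eisenstein series are subtracted. One gives the degenerate term and
the other the Rankin--Selberg residue, in both formulas.
\item The dual side of type I is Fourier inversion for a theta series from
which the asymptotic terms have been subtracted. Type II follows from the
Weyl symmetry of an absolutely convergent torus period.
\end{itemize}

The tools are not new. Regularized integrals and the subtraction of
Eisenstein series are due to Zagier \cite{Zag81} and Michel--Venkatesh
\cite[\textsection4.3]{MV10}; see also \cite{Sak17,Zac19}. The closest method
is that of Nelson \cite{Nel19}, who applies them to a product of two
$\mathrm{PGL}_2$ Eisenstein series, together with a regularized torus
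integral and its Parseval formula. The first assertion of
Lemma~\ref{lem:RS} is an analogue of a theorem of Ichino--Yamana
\cite{IY15}. Removing growth by an operator and dividing by its eigenvalue is
familiar from Kudla--Rallis \cite{KR94}. The Fourier expansions and the Weyl
symmetry are those of Kwan, Nunes and Yang. Our contribution is the way these
are combined. No result of \cite{Yan25} is used. The local weights, explicit
Euler products and arithmetic applications of that paper are not treated
here.

\subsection{The Spectral Reciprocity Formulas}
Let $F$ be a number field with adele ring $\A$, and embed $G'=\GL_2$ in the
upper left corner of $G=\GL_3$. Let $\omega,\omega',\eta$ be unitary Hecke
characters. Let $\pi$ be an automorphic representation of $G$ with central
character $\omega$ that is cuspidal, or of the form $\sigma\boxplus\chi$ or
$\chi_1\boxplus\chi_2\boxplus\chi_3$ with unitary cuspidal summands. Write
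$\fX$ for the set of Hecke characters among the summands, without
multiplicity. Let $\varphi\in\pi$ be any smooth vector. Further notation is
collected in \textsection\ref{sec:notation}.

Let $W_\varphi$, $W_\varphi^{\degen}$ and $W_\varphi^{\degen,\dag}$ be the
integrals of $\varphi(ug)$ over $u\in[N]$ against
$\overline\psi(u_{12}+u_{23})$, $\overline\psi(u_{23})$ and
$\overline\psi(u_{12})$. For an automorphic form $\phi$ on $G'$, put
$W_\phi(g)=\int_{F\backslash\A}\phi(n_{12}(b)g)\psi(b)\,db$ and
\begin{gather*}
\Psi(s,\phi):=\int_{N'(\A)\backslash G'(\A)}W_\varphi(g)W_\phi(g)|\det g|^{s}\,dg,\\
\cW(\phi):=\int_{F\backslash\A}\phi(n_{12}(b))\overline\psi(b)\,db,\qquad
\cZ(\phi):=\int_{\A^\times}\cW\bigl(\phi(\cdot\,a(y))\bigr)\eta(y)|y|^{s_2}\dx y.
\end{gather*}
We use one symbol for an integral and for its meromorphic continuation from
the convergence region of \textsection\ref{sec:convergence}. The existence of
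these continuations is part of the theorems.

\subsubsection{Spectral reciprocity of type I}
Put $\omega'_s=\omega'|\cdot|^{2s}$. The spectral terms are
\begin{align*}
J_{\cusp}&:=\sum_{\sigma\in\mathcal{A}_0([G'],\omega')}\ \sum_{\phi\in\mathfrak{B}(\sigma)}
 \Psi(s,\phi)\cW(\overline\phi),\\
F_\xi(\lambda)&:=\sum_{h\in\mathfrak{B}(\xi,\overline\xi\omega')}
 \Psi(s,E(h,\lambda))\,\cW(E(\overline h,-\lambda)),\\
J_{\Eis}&:=\frac1{4\pi i}\sum_{\xi\in\widehat{C_F}}\int_{i\mathbb{R}}F_\xi(\lambda)\,d\lambda,
\qquad R_{\I}^{+}:=\frac12\sum_{\chi\in\fX}\Res_{\lambda=1/2-s}F_{\overline\chi}(\lambda).
\end{align*}
The other terms are built from the integrals
\begin{align*}
J_{\sing}&:=\int_{\A^\times}W_\varphi(d(z))\omega'_s(z)\dx z,\\
\mathcal{J}_\xi(\lambda)&:=\int_{\A^\times}\int_{\A^\times}W_\varphi(d(z)n_{32}(y))
 \omega'_s(z)\xi(y/z)|y/z|^{\lambda+1/2}\dx z\dx y,\\
J_{\degen}&:=\int_{\A^\times}\int_{\A}W_\varphi^{\degen}(w_1n_{12}(b)d(z))
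 \overline\psi(b)\omega'_s(z)\,db\dx z,\\
J_{\degen}^{\dag}&:=\int_{\A^\times}W_\varphi^{\degen,\dag}(w_2n_{23}(-1)d(z))\omega'_s(z)\dx z.
\end{align*}
The dual moment and its residues are
\begin{gather*}
J_{\dual}:=\frac1{2\pi i\rho_F}\sum_{\xi\in\widehat{C_F}}\int_{i\mathbb{R}}\mathcal{J}_\xi(\lambda)\,d\lambda,\\
R_{\dual}^{+}:=\rho_F^{-1}\Res_{\lambda=1/2}\mathcal{J}_{\mathbf 1}(\lambda),\qquad
R_{\dual}^{-}:=\rho_F^{-1}\sum_{\chi\in\fX}\Res_{\lambda=2s-1/2}
 \mathcal{J}_{\overline\chi\omega\omega'}(\lambda).
\end{gather*}

\begin{thmx}[Yang]\label{thmA}
All these terms are meromorphic for $|\Re(s)|<1/4$, where they satisfy
\[
J_{\cusp}+J_{\Eis}=J_{\sing}+J_{\dual}-J_{\degen}+J_{\degen}^{\dag}
+R_{\dual}^{+}-R_{\dual}^{-}-2R_{\I}^{+}.
\]
\end{thmx}
The proof is completed in \textsection\ref{sec:proofA}.

\subsubsection{Spectral reciprocity of type II}
Let $\mathbf{s}=(s_1,s_2)$. Define $I_{\cusp}$, $\mathcal{G}_\xi(\lambda)$,
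$I_{\Eis}$ and $R_{\II}^{1,+}$ by the formulas for $J_{\cusp}$,
$F_\xi(\lambda)$, $J_{\Eis}$ and $R_{\I}^+$, with $(s,\cW)$ replaced by
$(s_1,\cZ)$. Put
$\Xi(a(y)d(z))=\omega'_{s_1}(z)\eta(y)|y|^{s_1+s_2}$ and
\begin{gather*}
R_{\II}^{2,+}:=\frac12\Res_{\lambda=1/2-s_2}\mathcal{G}_{\overline\eta\omega'}(\lambda),\qquad
I_{\gen}:=\int_{T(\A)}W_\varphi(t)\Xi(t)\,dt,\\
I_{\degen}:=\int_{\A^\times}\int_{\A^\times}\int_{\A}
W_\varphi^{\degen}(w_1n_{12}(b)a(y)d(z))\overline\psi(b)\,\Xi(a(y)d(z))\,db\dx z\dx y.
\end{gather*}
The last integral is taken in the order written. A superscript $\vee$ means
that $(\mathbf{s},\varphi,\omega',\eta)$ is replaced by
\[
\bigl(\mathbf{s}^\vee,\ \pi(w_2)\varphi,\ \overline\omega\,\overline\omega'\eta,\ \eta\bigr),
\qquad \mathbf{s}^\vee=(s_1',s_2')=\Bigl(\frac{s_2-s_1}2,\frac{3s_1+s_2}2\Bigr).
\]
This operation is an involution.

\begin{thmx}[Yang]\label{thmB}
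In the region $|\Re(s_j)|,|\Re(s_j')|<1/2$, $j=1,2$, the following terms are
meromorphic and satisfy
\begin{multline*}
I_{\cusp}+I_{\Eis}=I_{\cusp}^\vee+I_{\Eis}^\vee+I_{\degen}^\vee-I_{\gen}^\vee
-I_{\degen}+I_{\gen}\\
+2\sum_{j=1}^2\bigl[(R_{\II}^{j,+})^\vee-R_{\II}^{j,+}\bigr].
\end{multline*}
\end{thmx}
The proof is completed in \textsection\ref{sec:proofB}.

These are the terms of \cite{Yan25}, where continuations carry a tilde or a
$\heartsuit$. There $J_{\sing}$ and $\mathcal{J}_\xi$ are written with the
contragredient Whittaker function; the formula
$W_{\varphi^\iota}(\diag(z,1,1)n_{21}(y)w_1w_2w_1)
=\overline\omega(z)W_\varphi(d(z)n_{32}(-y))$, with $\iota$ the inverse
transpose, gives our form. Yang also defines the degenerate terms through a
deformation of $\varphi$. We check in \textsection\ref{sec:convergence} that
the two definitions agree.

\subsection{Reciprocity via Convergent Periods}
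After the reduction of \textsection\ref{sec:reduction}, the integral
\begin{equation}\label{eq:Phi}
\Phi_s(g):=|\det g|^{s}\int_{F^\times\backslash\A^\times}\varphi(d(z)g)\omega'_s(z)\dx z,
\qquad g\in G'(\A),
\end{equation}
converges for every $s$. We prove three identities:
\begin{align}
\cW(\Phi_s)&=J_{\cusp}+J_{\Eis}+J_{\degen}+2R_{\I}^+,\label{eq:one}\\
\cW(\Phi_s)&=J_{\sing}+J_{\dual}+J_{\degen}^\dag+R_{\dual}^+-R_{\dual}^-,\label{eq:two}\\
\cZ(\Phi_{s_1})&=I_{\cusp}+I_{\Eis}+I_{\degen}+2R_{\II}^{1,+}+2R_{\II}^{2,+}+I_{\gen}^\vee.
\label{eq:three}
\end{align}
The first two give Theorem~\ref{thmA}. Theorem~\ref{thmB} says that the right
side of \eqref{eq:three} is invariant under $\vee$. This holds because the
left side is the period of $\varphi$ over the diagonal torus.

\subsection{Structure of the Paper}
Section~\ref{sec:fourier} contains the one estimate that we need on $\GL_3$
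and the reduction. Section~\ref{sec:GL2} concerns $\GL_2$ alone. We prove
\eqref{eq:one} and \eqref{eq:three} in \textsection\ref{sec:spectral}, prove
\eqref{eq:two} in \textsection\ref{sec:dual}, and deduce the theorems in
\textsection\ref{sec:exact}.

\subsection{Notation}\label{sec:notation}
\subsubsection{Number fields and measures}
Let $\psi$ be the standard character of $F\backslash\A$, and give $\A$ the
self-dual measure. Write $X=F^\times\backslash\A^\times=C_F\times\mathbb{R}_{>0}$,
where $C_F$ is the norm-one subgroup. Its volume, relative to $d^\times x$ and
$d|x|/|x|$, is $\rho_F$. Characters of $C_F$ are extended trivially to
$\mathbb{R}_{>0}$. For a quasi-character $\kappa$ of $X$, define $\Re(\kappa)$
by $|\kappa|=|\cdot|^{\Re(\kappa)}$. Put $\langle x\rangle=\max(|x|,|x|^{-1})$,
and $\langle t\rangle=\max_i\langle t_i\rangle$ for a diagonal matrix $t$.

\subsubsection{Groups}
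Put $n_{ij}(b)=I_3+bE_{ij}$, $a(y)=\diag(y,1,1)$ and $d(z)=\diag(z,z,1)$. The
torus $T=\{a(y)d(z)\}$ has measure $d^\times y\dx z$. Let $w_1,w_2$ be the
permutation matrices of $(12),(23)$. Let $B\supset N$ and $B'\supset N'$ be
the upper triangular and upper unipotent subgroups of $G$ and $G'$. Let $Z'$
be the center of $G'$ and $K'$ its standard maximal compact subgroup, of
volume one. For $g=n_{12}(b)a(y)d(z)k$ with $k\in K'$, put $H(g)=|y|$ and
$dg=|y|^{-1}db\dx y\dx z\,dk$. Brackets denote adelic quotients, and $\|g\|$
is the usual adelic norm.

Let $e_i(z)$ be the diagonal matrix with $1$ in position $i$ and $z$ in the
other two, so that $e_3=d$. Let $P_i^{\pm}$ be the maximal parabolic subgroup
whose unipotent radical has the roots $\alpha$ with
$\alpha(e_i(z))=z^{\pm1}$. The standard ones are $P=P_3^+$ and $Q=P_1^-$. All
parabolic subgroups $R$ below contain the diagonal torus; $N_R$ is the
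unipotent radical and $\varphi_R$ the constant term. On $G'$ the constant
term of $U$ is written $U_{N'}$.

\subsubsection{Automorphic data}
For unitary Hecke characters $\xi_1,\xi_2$, let $\Ind(\xi_1,\xi_2)$ be the
space of smooth functions $h$ on $K'$ for which
\[
h_\lambda(bk):=\xi_1(b_{11})\xi_2(b_{22})|b_{11}/b_{22}|^{1/2+\lambda}h(k),
\qquad b\in B'(\A),\ k\in K',
\]
is well defined. Its squared norm is $\rho_F\int_{K'}|h|^2$, and
$E(h,\lambda)$ is the Eisenstein series of $h_\lambda$. Let
$\mathcal{A}_0([G'],\omega')$ be the set of cuspidal representations with
central character $\omega'$. The orthonormal bases $\mathfrak{B}(\sigma)$ and
$\mathfrak{B}(\xi_1,\xi_2)$ consist of $K'$-isotypic vectors.

\subsubsection{Other conventions}
A parameter is \emph{generic} if it avoids a suitable countable union of
proper affine subspaces. Residues in $\lambda$ are taken at generic $s$ or
$\mathbf{s}$, and it suffices to check meromorphic identities there. The
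letter $A$ denotes a constant that may change from line to line, and $A_m$
may depend also on $m$. Neither changes when the function under consideration
is replaced by a derivative.

\section{Fourier Coefficients and Constant Terms}\label{sec:fourier}

\subsection{Regularized Mellin Transforms}
A \emph{finite function} on $X$ is a finite sum of terms
$c\,\mu(x)\log^j|x|$. The quasi-characters $\mu$ are its \emph{exponents},
and the coefficients $c$ may lie in a Fr\'echet space. Define
$\int^*_{|x|\le1}\mu(x)\log^j|x|\dx x$ to be $\rho_F(-1)^jj!\,w^{-j-1}$ if
$\mu=|\cdot|^w$, and zero if $\mu$ is nontrivial on $C_F$.

Let $u$ be continuous on $X$. Suppose that $u-u_0\ll|x|^{b_0}$ for $|x|\le1$
and $u-u_\infty\ll|x|^{-b_\infty}$ for $|x|\ge1$, with $u_0,u_\infty$ finite.
For $-b_0<\Re(\kappa)<b_\infty$, put
\begin{equation}\label{eq:mellin}
\int_X^*u\kappa:=\int_{|x|\le1}(u-u_0)\kappa+\int_{|x|>1}(u-u_\infty)\kappa
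+\int^*_{|x|\le1}(u_0-u_\infty)\kappa .
\end{equation}
This is the sum of the integrals of $u\kappa$ over $|x|\le1$ and $|x|>1$,
each continued from its own half-plane of convergence. It is therefore linear
in $u$, independent of the choice of $u_0,u_\infty$, and compatible with the
substitutions $x\mapsto x_0x$ and $x\mapsto x^{-1}$. It vanishes on finite
functions, and it is the ordinary integral when we may take $u_0=u_\infty=0$.
Its poles come from the last term. If $\mu^{-1}$ lies in the strip, then
\begin{equation}\label{eq:residue}
\rho_F^{-1}\Res_{w=0}\ \mu(x)|x|^{-w}\int_X^*u\,\mu^{-1}|\cdot|^{w}
=\text{the part of $(u_0-u_\infty)(x)$ with exponent $\mu$}.
\end{equation}

\subsection{Automorphic Forms}
A smooth function $U$ on $[G]$ or $[G']$ has \emph{uniform moderate growth}
if it is fixed on the right by a compact open subgroup of the finite adelic
points and $DU(g)\ll_D\|g\|^A$ for all $D$ in the enveloping algebra. We use
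only the following standard properties of $\varphi$.
\begin{itemize}
\item[(G1)] It has uniform moderate growth. In the Eisenstein cases it is the
value at $\mathbf{u}=0$ of a meromorphic family $\varphi_{\mathbf u}$ of
Eisenstein series, regular at $0$, and the growth bounds are uniform on
compact sets of regular $\mathbf u$ \cite[Theorem~2.2]{Lap08}.
\item[(G2)] If $R$ is $P_i^\pm$ or a Borel subgroup, then
$z\mapsto\varphi_R(e_i(z)g)$ is a linear combination of the functions
$\omega\overline\chi(z)|z|^{c}\log^j|z|$ with $\chi\in\fX$ and $j\le2$. Here
$c=\pm1$ for $R=P_i^\pm$, and $c\in\{0,\pm1\}$ otherwise.
\end{itemize}
Property (G2) is the constant term formula \cite[II.1.7]{MW95}. For generic
$\mathbf u$ that formula gives at most three exponents, and logarithms appear
when they meet at $\mathbf u=0$.

The next lemma is the usual estimate behind approximation by constant terms.

\begin{lemma}\label{lem:decay}
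Let $U$ have uniform moderate growth. Let $N_0$ be a unipotent group that is
a product of root subgroups, and let $\alpha_1,\dots,\alpha_r$ be distinct
roots in its abelianization. Put
$U_\gamma(g)=\int_{[N_0]}U(vg)\overline\psi(\sum_i\gamma_iv_{\alpha_i})\,dv$.
For diagonal $t$ and every $m\geq0$,
\[
\sum_{\gamma\in(F^\times)^r}|U_\gamma(tg)|\ll_m\langle t\rangle^A\|g\|^{A_m}
\prod_{i}(1+|\alpha_i(t)|)^{-m}.
\]
The implied constant is bounded by a finite sum of the growth seminorms of $U$.
\end{lemma}

\begin{proof}
The sum does not change when $t$ is multiplied by a rational diagonal matrix.
We may thus take the entries of $t$ in $\mathbb{R}_{>0}$ times a fixed
compact set. Right translation by $g^{-1}n_{\alpha_i}(b)g$ multiplies
$U_\gamma(tg)$ by $\psi(\gamma_i\alpha_i(t)b)$. At the finite places this
shows that $U_\gamma(tg)=0$ unless $q\gamma_i$ is integral, for a positive
integer $q\ll\|g\|^A$. At infinity, differentiation in $b$ gives
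\[
U_\gamma(tg)\ll_M\langle t\rangle^A\|g\|^{A_M}
\prod_i\bigl(1+\|(\gamma_i\alpha_i(t))_\infty\|\bigr)^{-M}.
\]
The sum of the $i$th factor over nonzero $\gamma_i\in q^{-1}\mathcal{O}_F$ is
$O(q^M|\alpha_i(t)|^{-1}(1+|\alpha_i(t)|)^{-m})$ when $M$ is large.
\end{proof}

If $R'$ is a maximal proper parabolic subgroup of $R$, where $R=G$ is
allowed, then $N_{R'}/N_R$ is abelian. Fourier expansion along it gives
\begin{equation}\label{eq:approx}
(\varphi_R-\varphi_{R'})(tg)\ll_m\langle t\rangle^A\|g\|^{A_m}\max_\alpha(1+|\alpha(t)|)^{-m},
\end{equation}
where $\alpha$ runs over the roots of $N_{R'}/N_R$. In the same way, if $U$
on $[G']$ has uniform moderate growth and a unitary central character, then
\begin{equation}\label{eq:approx2}
U-U_{N'}\ll_mH^{-m}\qquad\text{on }H\ge1 .
\end{equation}

\subsection{The Convergence Region}\label{sec:convergence}
For $k\in K'$, or $k\in w_2K'$, Lemma~\ref{lem:decay} gives
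\begin{equation}\label{eq:gauge}
\sum_{\tau\in T(F)}|W_\varphi(\tau a(y)d(z)k)|\ll_m
\langle y\rangle^A\langle z\rangle^A(1+|y|)^{-m}(1+|z|)^{-m}.
\end{equation}
Hence $\Psi$ and $J_{\sing}$ converge absolutely for large $\Re(s)$, and
$I_{\gen}$ does so for large $\Re(s_1)$ and $\Re(s_1+s_2)$. Extend $\Xi$ to
the diagonal torus by $\overline\omega$ on the center. From
\begin{equation}\label{eq:w2}
w_2\,a(y)d(z)\,w_2=z\cdot a(yz)d(z^{-1})
\end{equation}
we obtain
\begin{equation}\label{eq:Xi}
\Xi^\vee(t)=\Xi(w_2tw_2),\qquad I_{\gen}^\vee=\int_{T(\A)}W_\varphi(w_2t)\Xi(t)\,dt.
\end{equation}

The lemma also bounds $\sum_{\gamma\in F^\times}|W_\varphi^{\degen}(a(y)d(\gamma z)k)|$
by $\langle y\rangle^A\langle z\rangle^A(1+|z|)^{-m}$. For large $\Re(s)$,
the integral
\begin{equation}\label{eq:fplus}
f_s^+(g):=|\det g|^s\int_{\A^\times}W_\varphi^{\degen}(d(z)g)\omega'_s(z)\dx z
\end{equation}
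therefore converges absolutely and is $O(H^{\Re(s)-A}+H^{\Re(s)+A})$ on
$G'(\A)$, as are its derivatives. Thus
\[
j_s(y):=\int_\A f_s^+(w_1n_{12}(b)a(y))\overline\psi(b)\,db
\]
converges absolutely and is $O(|y|^{1-\Re(s)}\langle y\rangle^A)$. As in
Lemma~\ref{lem:decay}, it vanishes unless $y_{\mathrm{fin}}$ lies in a fixed
compact set of finite adeles, and the bound gains any power of
$1+\|y_\infty\|$. So
\begin{equation}\label{eq:degen}
J_{\degen}=j_s(1),\qquad I_{\degen}=\int_{\A^\times}j_{s_1}(y)\eta(y)|y|^{s_2}\dx y
\end{equation}
converge when $\Re(s)$, $\Re(s_1)$ and $\Re(s_2-s_1)$ are large.

Next we use the relation
\begin{equation}\label{eq:heis}
n_{13}(b)n_{32}(x)=n_{12}(bx)n_{32}(x)n_{13}(b).
\end{equation}
Evaluate $W_\varphi$ or $W_\varphi^{\degen,\dag}$ at $d(z)n_{32}(x)$.
Translating $\varphi$ by $n_{32}(b)$ shifts $x$ by $b$, and translating it by
$n_{13}(b)$ multiplies the value by $\overline\psi(bx)$. Hence these functions
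of $x$ have fixed compact support $L$ and a fixed open group of periods at the
finite places. At infinity, differentiation in $x$ and multiplication by
polynomials in $x$ amount to differentiating $\varphi$. Applying
Lemma~\ref{lem:decay} to these derivatives, with $g=n_{32}(x)$, gives for all
$m$ and $M$
\begin{multline}\label{eq:schwartz}
|W_\varphi^{\degen,\dag}(d(z)n_{32}(x))|
+(1+|z|)^m\sum_{\gamma\in F^\times}|W_\varphi(d(\gamma z)n_{32}(x))|\\
\ll_{m,M}\langle z\rangle^A\,\mathbf 1_L(x_{\mathrm{fin}})(1+\|x_\infty\|)^{-M},
\end{multline}
and the same for derivatives in $x_\infty$. Thus $\mathcal{J}_\xi(\lambda)$
converges absolutely when $\Re(\lambda)$ and $\Re(2s-\lambda)$ are large.
Finally, $w_2n_{23}(-1)=n_{23}(-1)\diag(1,1,-1)n_{32}(-1)$. The function
$W_\varphi^{\degen,\dag}$ is left invariant under the first two factors and
under $d(-1)$. After $z\mapsto-z$ we get
\begin{equation}\label{eq:dag}
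J_{\degen}^\dag=\int_{\A^\times}W_\varphi^{\degen,\dag}(d(z)n_{32}(z))\omega'_s(z)\dx z,
\end{equation}
which converges absolutely for large $\Re(s)$ by \eqref{eq:schwartz}.

In \cite{Yan25} the degenerate integrals are formed for $\varphi_{\mathbf u}$
in the cone where its series converges. They are continued in $\mathbf u$,
and the constant Laurent coefficient at $\mathbf u=0$ is taken for large
$\Re(s)$, or large $\Re(s_1)$ and $\Re(s_2-s_1)$. Our bounds use only (G1).
They hold uniformly on a relatively compact connected open set of regular
$\mathbf u$ that contains $0$ and meets the cone, also if $\omega'$ is
twisted by a bounded power of the norm. The integrals are therefore
holomorphic on that set, and the constant coefficient is the value at $0$.
This is our definition.

\subsection{Removal of the Constant Terms}\label{sec:reduction}
Fix $z_0\in\A^\times$ with $|z_0|\ne1$, and put
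\[
p(Y):=\prod_{\chi\in\fX}\ \prod_{c\in\{0,\pm1\}}
\bigl(Y-\omega\overline\chi(z_0)|z_0|^c\bigr)^3,\qquad
\cD_i:=p\bigl(\pi(e_i(z_0))\bigr).
\]
By (G2), if $R$ is $P_i^\pm$ or a Borel subgroup, then
\begin{equation}\label{eq:kill}
(\cD_i\varphi)_R(g)=0\qquad\text{whenever $g$ commutes with $e_i(z_0)$}.
\end{equation}

\begin{defn}
We call $\varphi$ \emph{reduced} if $\varphi_R$ vanishes on $G'(\A)$ for
$R=P_3^\pm$ and for the six Borel subgroups.
\end{defn}

By \eqref{eq:kill}, $\cD_3\varphi$ is always reduced. Right translation and
differentiation along $G'$ preserve reduced forms.

\begin{lemma}\label{lem:reduce}
Replacing $\varphi$ by $\cD_3\varphi$ multiplies every term on the right of
\eqref{eq:one}--\eqref{eq:three} by $p(\omega'_s(z_0)^{-1})$, where $s=s_1$
in \eqref{eq:three}. This factor is entire and not identically zero.
\end{lemma}

\begin{proof}
Translation by $d(z_0)$ multiplies $\Psi$, $J_{\sing}$, $J_{\degen}$,
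$J_{\degen}^\dag$, $I_{\degen}$ and the integral in \eqref{eq:Xi} by
$\omega'_s(z_0)^{-1}$. The same is true of $\mathcal{J}_\xi$, because
$d(z)n_{32}(y)d(z_0)=d(zz_0)n_{32}(yz_0)$. The factor does not depend on
$\phi$, $\xi$ or $\lambda$, so it passes through the sums, integrals and
residues.
\end{proof}

It therefore suffices to continue these terms for reduced $\varphi$.

\section{\texorpdfstring{The $\GL_2$-spectrum}{The GL2-spectrum}}\label{sec:GL2}

\subsection{Eisenstein Series}
Put $\mathcal{Y}=Z'(\A)G'(F)\backslash G'(\A)$. Let $d\phi$ be counting
measure on the bases $\mathfrak{B}(\sigma)$, together with the measure
$(4\pi i)^{-1}\sum_\xi\int_{i\mathbb{R}}d\lambda\sum_h$ on the series
$\phi=E(h,\lambda)$, $h\in\mathfrak{B}(\xi,\overline\xi\omega')$. We use two
classical facts \cite[\textsection\textsection3--5]{GJ79}; for smooth $h$, see
\cite{Lap08}.
\begin{itemize}
\item[(E1)] The series $E(h,\lambda)$ and the intertwining operator
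$M(\lambda)$ are meromorphic in $\lambda$, with
\[
E(h,\lambda)_{N'}=h_\lambda+(M(\lambda)h)_{-\lambda},\qquad
E(M(\lambda)h,-\lambda)=E(h,\lambda).
\]
On $i\mathbb{R}$ both are regular and $M(\lambda)$ is unitary. At fixed level,
after poles are cleared, they depend continuously on $h$, locally uniformly in
$\lambda$, as a function of uniform moderate growth and as a smooth section.
\item[(E2)] Let $\Phi$ have central character $\overline\omega'$, be
square-integrable on $\mathcal Y$, and be orthogonal to the characters
$\xi\circ\det$. Then $\Phi=\int c_\Phi(\phi)\overline\phi\,d\phi$ in $L^2$.
The map $\Phi\mapsto c_\Phi$ is an isometry into $L^2(d\phi)$, with adjoint
$c\mapsto\int c(\phi)\overline\phi\,d\phi$. If $\Phi\ll H^{1/2-\delta}$ on a
Siegel set for some $\delta>0$, then $c_\Phi(\phi)=\int_{\mathcal Y}\Phi\phi$.
\end{itemize}

A \emph{finite section} is a smooth function $f$ on
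$N'(\A)B'(F)\backslash G'(\A)$, with a unitary central character, such that
$y\mapsto f(a(y)\,\cdot)$ is a finite function with values in $C^\infty(K')$.
Equivalently, $f$ is a finite sum of derivatives $\partial_\lambda^jh_\lambda$
at fixed values of $\lambda$. Away from poles, define $E(f)$ and $Mf$ by
differentiating $E(h,\lambda)$ and $(M(\lambda)h)_{-\lambda}$. Then
\begin{equation}\label{eq:EM}
E(f)_{N'}=f+Mf,\qquad E(Mf)=E(f).
\end{equation}
For central character $\overline\omega'$, an exponent $\mu$ of $f$ gives the
exponent $\mu^{-1}\overline\omega'|\cdot|$ of $Mf$.

\subsection{Zagier's Pairing}
We say that a continuous function $U$ on $[G']$ \emph{has asymptotic} $u$ if
$u$ is a finite section with the same central character and
$U-u\ll_mH^{-m}$ on $H\ge1$ for all $m$. By \eqref{eq:approx2}, an automorphic
form $\phi$ has asymptotic $\phi_{N'}$. For such $U$ put
\begin{equation}\label{eq:Z}
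\cZ(U):=\int_X^*U(a(y))\eta(y)|y|^{s_2}\dx y,
\end{equation}
with $u_\infty(y)=u(a(y))$ and $u_0(y)=u(w_1a(y))$ in \eqref{eq:mellin}. This
is meromorphic in $s_2$. For an automorphic form it continues the integral of
the introduction, as we see by subtracting $u_\infty$ and taking $\Re(s_2)$
large.

We have $H(\gamma g)\le H(g)^{-1}$ for $\gamma\in G'(F)\setminus B'(F)$. So
the part $H>1$ of $Z'(\A)B'(F)\backslash G'(\A)$ embeds in $\mathcal Y$, and
its complement is compact by reduction theory. If $U,U'$ have inverse central
characters and asymptotics $u,u'$, put
\[
(U,U'):=\int_{\mathcal Y}\bigl(UU'-\mathbf 1_{H>1}uu'\bigr)
-\int^*_{|y|\le1}\int_{K'}(uu')(a(y)k)\,dk\,\frac{d^\times y}{|y|}.
\]
This pairing is bilinear and $K'$-invariant. It is meromorphic in families,
and the last term creates a pole only when a product of exponents equals
$|\cdot|$. If all such products have real part less than $1$, then
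$(U,U')=\int_{\mathcal Y}UU'$.

\begin{lemma}[cf.\ \cite{Zag81}]\label{lem:unfold}
Let $U$ have asymptotic $u$, and let $f$ be a finite section with the inverse
central character. If the exponents of $f$ have sufficiently large real part,
then
\[
(U,E(f))=\int_X\int_{K'}\bigl((U_{N'}-u)f\bigr)(a(y)k)\,dk\,\frac{d^\times y}{|y|}.
\]
If $U$ is an automorphic form, then $(U,E(fH^w))=0$ identically in $w$, for
every $f$.
\end{lemma}

\begin{proof}
The product $u\,Mf$ is integrable over $H>1$, so we may use $uf$ in place of
$u(f+Mf)$ in the pairing. On $\mathcal Y$, the series $E(f)$ is
$\mathbf 1_{H>1}f$ plus the series formed from $\mathbf 1_{H\le1}f$. Since
$U\ll H^{-A}$ on $H\le1$, the second series may be unfolded. We obtain
\[
(U,E(f))=\int_{H>1}(U_{N'}-u)f+\int_{H\le1}U_{N'}f-\int_{H\le1}uf.
\]
For an automorphic form $U_{N'}=u$, and the last assertion follows by
continuation from large $\Re(w)$.
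\end{proof}

\subsection{The Two Periods of a Square-Integrable Function}
Fix an open normal subgroup of $K'_{\mathrm{fin}}$ that fixes $\varphi$. Let
$\cH$ be the space of $\Phi$ as in (E2) that are fixed by this subgroup and
have all derivatives in $L^2$. Its topology is given by the norms
$\|\Phi\|_j=\|\Delta^j\Phi\|_{L^2}$, where $\Delta\geq1$ is the usual elliptic
combination of the Casimir operators of $G'_\infty$ and $K'_\infty$. Our basis
vectors are eigenvectors of $\Delta$. By Sobolev's inequality, $\Phi\in\cH$
has uniform moderate growth, with seminorms bounded by the $\|\Phi\|_j$. Put
\[
\nu_y(U):=U(a(y))-U_{N'}(a(y))-U_{N'}(w_1a(y)).
\]

\begin{lemma}\label{lem:expand}
Let $\Phi\in\cH$ and $|\Re(s_2)|<1/2$. Then $\Phi_{N'}\ll H^{1/2}$ on all of
$G'(\A)$, and
\[
\cW(\Phi)=\int c_\Phi(\phi)\cW(\overline\phi)\,d\phi,\qquad
\int_X\nu_y(\Phi)\eta(y)|y|^{s_2}\dx y=\int c_\Phi(\phi)\cZ(\overline\phi)\,d\phi.
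\]
The integrals of the absolute values are $O(\|\Phi\|_j)$ for some $j$,
locally uniformly in $s_2$.
\end{lemma}

\begin{proof}
By (E1) and (E2), $|y|^{-1/2}\Phi_{N'}(a(y)k)$ is a sum of two inverse Mellin
transforms on $X$. Since $M(\lambda)$ is unitary, its norm in
$L^2(X\times K')$ is $O(\|\Phi\|_0)$. The same holds for the derivatives of
$\Phi$, and Sobolev's inequality on $X\times K'$ gives
$\Phi_{N'}\ll H^{1/2}\|\Phi\|_j$. Apply \eqref{eq:approx2} at $a(y)$ if
$|y|\ge1$ and at $w_1a(y)$ otherwise. It follows that
\begin{equation}\label{eq:nu}
\nu_y(\Phi)\ll\langle y\rangle^{-1/2}\|\Phi\|_j .
\end{equation}

Let $\nu$ be a compactly supported measure with $|\nu(\Phi)|\le C\|\Phi\|_j$
on $\cH$. Truncate the expansion of $\Phi$ to a compact set of $\phi$, and
multiply its coefficients by arbitrary measurable phases. By (E2) the result
lies in $\cH$ and has $j$th norm at most $\|\Phi\|_j$. We may apply $\nu$ to it
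under the integral sign. A suitable choice of phases gives
\[
\int|c_\Phi(\phi)\nu(\overline\phi)|\,d\phi\le C\|\Phi\|_j .
\]
The truncations without phases converge to $\Phi$ in $\cH$, so
$\nu(\Phi)=\int c_\Phi(\phi)\nu(\overline\phi)\,d\phi$.

Taking $\nu=\cW$ proves the first formula. For the second, take $\nu=\nu_y$
and integrate in $y$, using \eqref{eq:nu}. The function
$\nu_y(\overline\phi)$ is $O_\phi(\langle y\rangle^{-1/2})$ and differs from
$\overline\phi(a(y))$ by a finite function. Its integral against
$\eta|\cdot|^{s_2}$ is therefore $\cZ(\overline\phi)$.
\end{proof}

\section{The Spectral Side}\label{sec:spectral}
In this section $\varphi$ is reduced. Define $f_s^+$ and $f_s^-$ by the
integral \eqref{eq:Phi}, with $\varphi$ replaced by $\varphi_Q$ and by
$\varphi_{P_2^+}$, respectively. Put $f_s=f_s^++f_s^-$. On $G'(\A)$ we have
$\varphi_B=0$, and hence
$\varphi_Q(g)=\sum_{\gamma\in F^\times}W_\varphi^{\degen}(d(\gamma)g)$. So
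$f_s^+$ agrees with \eqref{eq:fplus} for large $\Re(s)$.

\subsection{The Central Mellin Transform}
\begin{lemma}\label{lem:asymp}
The integrals $\Phi_s$ and $f_s^\pm$ converge for every $s$ and are entire.
The functions $f_s^+$ and $f_s^-$ are finite sections with entire coefficients
and exponents among
\[
\chi|\cdot|^{1+s}\qquad\text{and}\qquad\overline\chi\,\overline\omega'|\cdot|^{1-s},
\qquad\chi\in\fX,
\]
respectively. The function $\Phi_s$ has central character $\overline\omega'$,
uniform moderate growth, and asymptotic $f_s$. The bounds are locally uniform
in $s$ and hold also for derivatives.
\end{lemma}

\begin{proof}
Each of $R=G,Q,P_2^+$ has two maximal parabolic subgroups $R'$ for which the
roots of $N_{R'}/N_R$ take the values $z$ and $z^{-1}$, respectively, at
$d(z)$. They are $P_3^\pm$ for $R=G$, and Borel subgroups otherwise. Since
$\varphi$ is reduced, \eqref{eq:approx} gives
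$\varphi_R(d(z)g)\ll_m\langle z\rangle^{-m}\|g\|^{A_m}$ on $G'(\A)$. The same
holds for derivatives along $G'$. This proves convergence, holomorphy and
uniform moderate growth.

The exponents follow from (G2) and
$a(y)=y\cdot e_1(y^{-1})=y^{-1}\cdot e_2(y)d(y)$. The coefficients of
$f_s^\pm$ are fixed linear combinations of finitely many functions
$|y_l|^{\mp s}f_s^\pm(a(y_l)\,\cdot)$, so they are entire.

For $g\in G'(\A)$, we have
$\int_{F\backslash\A}\varphi(n_{12}(b)g)\,db=\int_{F\backslash\A}\varphi(n_{13}(b)w_2g)\,db$.
Fourier expansion along $n_{12}$ and $n_{23}$ turns the right side into
\[
\varphi_Q(w_2g)+\varphi_P(w_2g)-\varphi_B(w_2g)+\sum_{\tau\in T(F)}W_\varphi(w_2\tau g).
\]
The first three terms are $\varphi_Q(g)$, $\varphi_{P_2^+}(g)$ and $0$. Thus
\begin{equation}\label{eq:const}
(\Phi_{s,N'}-f_s)(g)=|\det g|^s\int_X\sum_{\tau\in T(F)}W_\varphi(w_2\tau d(z)g)\,\omega'_s(z)\dx z.
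\end{equation}
At $g=a(y)k$, bound the sum by \eqref{eq:w2} and \eqref{eq:gauge}. For
$|y|\ge1$ we have $(1+|yz|)(1+|z|^{-1})\ge\max(|y|,\langle z\rangle)$, so
\eqref{eq:const} is $O_m(|y|^{-m})$. Now apply \eqref{eq:approx2}.
\end{proof}

\begin{lemma}\label{lem:RS}
For every automorphic form $\phi$ on $G'$ with central character $\omega'$,
\[
\Psi(s,\phi)=(\Phi_s,\phi).
\]
Moreover, $J_{\degen}=\cW(E(f_s^+))$ and $I_{\degen}=\cZ(E(f_{s_1}^+))$. These
formulas give the meromorphic continuation of the three integrals.
\end{lemma}

\begin{proof}
Expand $\varphi$ along $N_P$ and then along $n_{12}$. Since $\varphi_P$ and
$\varphi_B$ vanish on $G'(\A)$, we find there
\[
\varphi(g)=\sum_{\gamma\in B'(F)\backslash G'(F)}\varphi_Q(\gamma g)
+\sum_{\gamma\in N'(F)\backslash G'(F)}W_\varphi(\gamma g).
\]
Let $\Re(s)$ be large and integrate over the center, which is justified by
\textsection\ref{sec:convergence}. The first sum gives $E(f_s^+)$, and its
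pairing with $\phi$ is zero by Lemma~\ref{lem:unfold}. The second gives
$\Phi_s-E(f_s^+)$, whose exponents have real part at most $1-\Re(s)$. Its
pairing with $\phi$ is thus an ordinary integral, which unfolds to
$\Psi(s,\phi)$ by \eqref{eq:gauge}.

The Bruhat decomposition gives $j_s(y)=\cW(E(f_s^+)(\cdot\,a(y)))$. The other
two formulas now follow from \eqref{eq:degen}.
\end{proof}

\subsection{Spectral Decomposition in the Critical Strip}
\begin{prop}\label{prop:L2}
On $|\Re(s)|<1/2$, the function $\Phi_s^0:=\Phi_s-E(f_s^+)-E(f_s^-)$ is
meromorphic with values in $\cH$, and $c_{\Phi_s^0}(\phi)=\Psi(s,\phi)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:asymp} and \eqref{eq:EM}, $\Phi_s^0$ has asymptotic $-Mf_s$.
The exponents of $Mf_s^+$ and $Mf_s^-$ are among
\begin{equation}\label{eq:Mexp}
\overline\chi\,\overline\omega'|\cdot|^{-s}\qquad\text{and}\qquad\chi|\cdot|^{s},
\qquad\chi\in\fX .
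\end{equation}
So $\Phi_s^0$ and its derivatives are $O(H^{|\Re(s)|+\varepsilon})$ on a Siegel
set, locally uniformly in $s$ once poles are cleared. They are therefore
square-integrable and meromorphic in $L^2$.

Let $\phi$ be a cusp form, a unitary Eisenstein series or a character
$\xi\circ\det$. Its exponents have real part $1/2$ in the second case and $0$
in the third. For generic $s$, independently of $\phi$, the pairing
$(E(f_sH^w),\phi)$ is regular at $w=0$: in the second case no product of
exponents has real part $1$, and in the third there are only countably many
$\phi$. Lemmas~\ref{lem:unfold} and~\ref{lem:RS} give
\[
\int_{\mathcal Y}\Phi_s^0\,\phi=(\Phi_s^0,\phi)=(\Phi_s,\phi)=\Psi(s,\phi).
\]
This vanishes for a character, since then $W_\phi=0$. Hence $\Phi_s^0\in\cH$,
and (E2) identifies its coefficients.
\end{proof}

Apply Lemma~\ref{lem:expand} to the cuspidal and continuous projections of
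$\Phi_s^0$. It shows that $J_{\cusp}$, $J_{\Eis}$, $I_{\cusp}$ and $I_{\Eis}$
are meromorphic for $|\Re(s)|,|\Re(s_1)|,|\Re(s_2)|<1/2$, converge absolutely
away from the poles of $\Phi_s^0$, and satisfy
\begin{equation}\label{eq:spectral}
J_{\cusp}+J_{\Eis}=\cW(\Phi_s^0),\qquad
I_{\cusp}+I_{\Eis}=\int_X\nu_y(\Phi_{s_1}^0)\eta(y)|y|^{s_2}\dx y.
\end{equation}

\subsection{The Residues and the Generic Term}
\begin{prop}\label{prop:res}
The functions $F_\xi$, $\mathcal{G}_\xi$ and $I_{\gen}^\vee$ are meromorphic in
all their variables. For generic $s=s_1$ and $s_2$ with $|\Re(s_j)|<1/2$,
\begin{gather}
2R_{\I}^+=\cW(E(f_s^-)),\qquad 2R_{\II}^{1,+}=\cZ(E(f_s^-)),\label{eq:R1}\\
I_{\gen}^\vee=\int_X^*\Phi_{s,N'}(a(y))\eta(y)|y|^{s_2}\dx y,\label{eq:gen}\\
2R_{\II}^{2,+}=\int_X^*\Phi_{s,N'}(w_1a(y))\eta(y)|y|^{s_2}\dx y.\label{eq:R2}
\end{gather}
\end{prop}

\begin{proof}
Put
\[
\widehat\Phi(\xi,\lambda):=\sum_{h\in\mathfrak{B}(\xi,\overline\xi\omega')}
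(\Phi_s,E(h,\lambda))\,\overline h .
\]
After poles are cleared, (E1) bounds the pairing by a fixed $C^j$-norm of $h$,
locally uniformly in $(s,\lambda)$. The same $j$ serves for all derivatives of
$\Phi_s$. Moving powers of the Casimir operator of $K'_\infty$ onto $\Phi_s$
shows that the sum converges in $\Ind(\overline\xi,\xi\overline\omega')$ and is
meromorphic on $\mathbb{C}^2$. By Lemma~\ref{lem:RS},
\begin{equation}\label{eq:FG}
F_\xi(\lambda)=\cW\bigl(E(\widehat\Phi(\xi,\lambda),-\lambda)\bigr),\qquad
\mathcal{G}_\xi(\lambda)=\cZ\bigl(E(\widehat\Phi(\xi,\lambda),-\lambda)\bigr).
\end{equation}
For large $\Re(\lambda)$, Lemma~\ref{lem:unfold} and expansion in the basis
give
\begin{equation}\label{eq:hat}
\rho_F\widehat\Phi(\xi,\lambda)(k)
=\int_X(\Phi_{s,N'}-f_s)(a(y)k)\,\xi(y)|y|^{\lambda-1/2}\dx y .
\end{equation}
By \eqref{eq:const} and \eqref{eq:Xi}, we have
$I_{\gen}^\vee=\rho_F\widehat\Phi(\eta,1/2+s_2)(1)$ for large $\Re(s_2)$. This
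continues $I_{\gen}^\vee$.

Now let $s$ be generic with $|\Re(s)|<1/2$. Proposition~\ref{prop:L2} and
Lemma~\ref{lem:expand} give $\Phi_{s,N'}=f_s+Mf_s+O(H^{1/2})$. So we may apply
\eqref{eq:mellin} with $u_\infty=f_s$ and $u_0=f_s+Mf_s$, and \eqref{eq:hat}
continues to
\begin{equation}\label{eq:hat2}
\rho_F\widehat\Phi(\xi,\lambda)(k)=\int_X^*\Phi_{s,N'}(a(y)k)\,\xi(y)|y|^{\lambda-1/2}\dx y,
\qquad\Re(\lambda)>0.
\end{equation}
This proves \eqref{eq:gen}.

The two lists in \eqref{eq:Mexp} are disjoint for generic $s$. Since
$u_0-u_\infty=Mf_s$, formula \eqref{eq:residue} gives
\[
\sum_{\chi\in\fX}\Res_{\lambda=1/2-s}\ \widehat\Phi(\overline\chi,\lambda)_{-\lambda}=Mf_s^- .
\]
For generic parameters, the map $h\mapsto E(h,-\lambda)$ and its compositions
with $\cW$ and $\cZ$ are regular at this point. By the Leibniz rule they
commute with the residue. Thus \eqref{eq:FG} and $E(Mf_s^-)=E(f_s^-)$ prove
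\eqref{eq:R1}.

Finally let $\xi=\overline\eta\omega'$ and $h=\widehat\Phi(\xi,\lambda)$. For
generic $\mathbf s$, both $h$ and $E(h,-\lambda)$ are regular at
$\lambda=1/2-s_2$. In $\cZ(E(h,-\lambda))$, the last term of \eqref{eq:mellin}
has the four exponents
\[
|\cdot|^{s_2+\lambda\pm1/2},\qquad\eta^2\overline\omega'|\cdot|^{s_2-\lambda\pm1/2}.
\]
Only $|\cdot|^{s_2+\lambda-1/2}$ becomes trivial there. It comes from
$h_{-\lambda}(w_1a(y))$ and has coefficient $h(w_1)$. Hence
$2R_{\II}^{2,+}=\rho_F\widehat\Phi(\overline\eta\omega',1/2-s_2)(w_1)$. Use
\eqref{eq:hat2}, replace $y$ by $y^{-1}$, and note that
$w_1a(y)=d(y)a(y^{-1})w_1$. This gives \eqref{eq:R2}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:one} and \eqref{eq:three}]
Apply $\cW$ to $\Phi_s=\Phi_s^0+E(f_s^+)+E(f_s^-)$. By \eqref{eq:spectral},
Lemma~\ref{lem:RS} and \eqref{eq:R1}, this is \eqref{eq:one}. Next take
$s=s_1$. Up to a finite function of $y$, we have
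\[
\Phi_s(a(y))=\nu_y(\Phi_s^0)+E(f_s^+)(a(y))+E(f_s^-)(a(y))
+\Phi_{s,N'}(w_1a(y))+\Phi_{s,N'}(a(y)).
\]
Take the regularized integral against $\eta|\cdot|^{s_2}$. By
\eqref{eq:spectral}, Lemma~\ref{lem:RS} and Proposition~\ref{prop:res}, the five
terms give $I_{\cusp}+I_{\Eis}$, $I_{\degen}$, $2R_{\II}^{1,+}$,
$2R_{\II}^{2,+}$ and $I_{\gen}^\vee$. This is \eqref{eq:three}, for
$|\Re(s_1)|,|\Re(s_2)|<1/2$.
\end{proof}

\section{The Dual Side}\label{sec:dual}
We keep $\varphi$ reduced.

\subsection{A Family of Schwartz Functions}
Put $U(g)=\int_{F\backslash\A}\varphi(n_{12}(b)g)\overline\psi(b)\,db$ and
\[
V(g):=\int_{F\backslash\A}U(n_{13}(b)g)\,db,\qquad
S_z(x):=V(d(z)n_{32}(x)),\qquad z\in X,\ x\in\A.
\]
Fourier expansion of $V$ along $n_{23}$ gives
\begin{equation}\label{eq:S}
S_z(x)=S_z^\infty(x)+\sum_{\gamma\in F^\times}W_\varphi(d(\gamma z)n_{32}(x)),\qquad
S_z^\infty(x):=W_\varphi^{\degen,\dag}(d(z)n_{32}(x)).
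\end{equation}

\begin{lemma}\label{lem:S}
The map $z\mapsto S_z$ takes values in a space of Schwartz--Bruhat functions
of fixed level, and $U(d(z))=\sum_{\gamma\in F}S_z(\gamma z)$. The function
$S^\infty$ is finite, with exponents among $\omega\overline\chi|\cdot|$,
$\chi\in\fX$. There is also a finite function $S^0$, with exponents among
$\omega\overline\chi$, such that in every seminorm and for every $m$,
\[
S_z-S_z^\infty\ll|z|^{-m}\quad(|z|\ge1),\qquad S_z-S_z^0\ll|z|^{m}\quad(|z|\le1).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:heis}, the numbers $V(n_{32}(\gamma)g)$, $\gamma\in F$, are the
Fourier coefficients of $b\mapsto U(n_{13}(b)g)$. Their sum is $U(g)$, which
gives the formula for $U(d(z))$. The Schwartz property and the bound for
$|z|\geq1$ follow from \eqref{eq:S} and \eqref{eq:schwartz}. Since
$W_\varphi^{\degen,\dag}$ is a Fourier coefficient of $\varphi_{P_3^+}$, (G2)
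gives the exponents of $S^\infty$.

For $|z|\le1$ we exchange the roles of $n_{13}$ and $n_{32}$. Put
\[
V'(g):=\int_{F\backslash\A}U(n_{32}(x)g)\,dx,\qquad S_z'(b):=V'(d(z)n_{13}(b)).
\]
Then $U(g)=\sum_{\gamma\in F}V'(n_{13}(\gamma)g)$, so
$V(g)=\int_\A V'(n_{13}(b)g)\,db$. By \eqref{eq:heis},
\begin{equation}\label{eq:FT}
S_z(x)=|z|\int_\A S_z'(b)\psi(bx)\,db.
\end{equation}
Expand $V'$ along $n_{31}$, whose root takes the value $z^{-1}$ at $d(z)$. The
proof of \eqref{eq:schwartz} shows that the nonconstant terms contribute
$O(|z|^m)$ to $S_z'$, in every Schwartz seminorm. The constant term is a
Fourier coefficient of $\varphi_{P_3^-}$. By the same proof and (G2), it gives
a Schwartz-valued finite function with exponents among
$\omega\overline\chi|\cdot|^{-1}$. Its image under \eqref{eq:FT} is the
required $S^0$.
\end{proof}

\subsection{Fourier Inversion in the Critical Strip}
For a Schwartz--Bruhat function $S$ on $\A$ and $t\in X$, put
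\[
\theta(S,t):=\sum_{\gamma\in F^\times}S(\gamma t)-|t|^{-1}\int_\A S .
\]
By Poisson summation this equals $-S(0)$ as $|t|\to0$ and $-|t|^{-1}\int S$ as
$|t|\to\infty$, up to rapidly decreasing errors. Tate's integral
$\zeta(S,\kappa)=\int_{\A^\times}S\kappa$ is therefore continued by
$\int_X^*\theta(S,\cdot)\kappa$. It has residue $\rho_F\int S$ at
$\kappa=|\cdot|$. For $0<\Re(\kappa)<1$ the integral over $X$ converges
absolutely; this is M\"untz's formula.

Write $\kappa=\xi|\cdot|^{\lambda+1/2}$. By \eqref{eq:S}, in the convergence
region,
\begin{equation}\label{eq:J}
\mathcal{J}_\xi(\lambda)=\zeta\Bigl(\int_X^*S_z\,(\omega'_s\kappa^{-1})(z)\dx z,\ \kappa\Bigr).
\end{equation}
The right side is meromorphic in $(s,\lambda)\in\mathbb{C}^2$.

\begin{prop}\label{prop:dual}
Put $S^\circ=S-S^0-S^\infty$. As meromorphic functions of $s$,
\begin{align*}
J_{\sing}&=\int_X^*S_z(0)\,\omega'_s(z)\dx z,&
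R_{\dual}^+&=\int_X^*|z|^{-1}\Bigl(\int_\A S_z\Bigr)\omega'_s(z)\dx z,\\
J_{\degen}^\dag&=\int_X^*\theta(S_z^\infty,z)\,\omega'_s(z)\dx z,&
-R_{\dual}^-&=\int_X^*\theta(S_z^0,z)\,\omega'_s(z)\dx z.
\end{align*}
For $|\Re(s)|<1/4$, the dual moment converges absolutely and
\[
J_{\dual}=\int_X\theta(S_z^\circ,z)\,\omega'_s(z)\dx z .
\]
\end{prop}

\begin{proof}
The four regularized integrals are meromorphic on $\mathbb{C}$, so we may take
$s$ generic with large real part. The formula for $J_{\sing}$ follows from
\eqref{eq:S} after subtracting the finite function $S_z^\infty(0)$. The formula
for $R_{\dual}^+$ is Tate's residue in \eqref{eq:J}. For
$\bullet\in\{0,\infty\}$, the function $|z|^{-1}\int S_z^\bullet$ is finite, so
\begin{equation}\label{eq:bullet}
\int_X^*\theta(S_z^\bullet,z)\,\omega'_s(z)\dx z=\int_{\A^\times}S_y^\bullet(y)\,\omega'_s(y)\dx y .
\end{equation}
For $\bullet=\infty$ this is \eqref{eq:dag}. For $\bullet=0$, put
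$\mu=\omega\overline\chi$, $\xi=\mu\omega'$ and $w=2s-1/2-\lambda$ in
\eqref{eq:J}. Then $\omega'_s\kappa^{-1}=\mu^{-1}|\cdot|^w$ and
$\kappa=\omega'_s\mu|\cdot|^{-w}$. Tate's integral converges absolutely near
$w=0$, so we may apply \eqref{eq:residue} under it. Summing over $\chi\in\fX$
and using $dw=-d\lambda$ shows that \eqref{eq:bullet} equals $-R_{\dual}^-$.

Now let $|\Re(s)|<1/4$ and $\Re(\lambda)=0$. Lemma~\ref{lem:S} bounds every
seminorm of $S_z^\circ$ by $\langle z\rangle^\varepsilon\min(1,|z|)$, and so
\begin{equation}\label{eq:major}
\theta(S_z^\circ,t)\ll\langle z\rangle^\varepsilon\min(1,|z|)\min(1,|t|^{-1}).
\end{equation}
Here $\Re(\kappa)=1/2$ and $-1<\Re(\omega'_s\kappa^{-1})<0$. Thus \eqref{eq:J}
is the absolutely convergent integral
\[
\mathcal{J}_\xi(\lambda)=\int_X\int_X\theta(S_z^\circ,t)\,\omega'_s(z)\kappa(t/z)\dx z\dx t
=\int_Xk(x)\xi(x)|x|^\lambda\dx x,
\]
where
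\[
k(x):=|x|^{1/2}\int_X\theta(S_z^\circ,zx)\,\omega'_s(z)\dx z.
\]
The function $k$ is invariant under an open subgroup of the finite idele
units. Invariant derivatives in $t$ act on $\theta(S,t)$ through continuous
operators on $S$, so they also satisfy \eqref{eq:major}. Hence $k$ is smooth
with integrable derivatives, and its Fourier transform on $X$ is integrable.
Fourier inversion gives $J_{\dual}=k(1)$, which is holomorphic in $s$ by
\eqref{eq:major}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:two}]
By Lemma~\ref{lem:S} and the definition of $\theta$,
\[
U(d(z))=S_z(0)+|z|^{-1}\int_\A S_z+\theta(S_z^\infty,z)+\theta(S_z^0,z)+\theta(S_z^\circ,z).
\]
Take the regularized integral against $\omega'_s$. The left side decreases
rapidly, since $\varphi$ is reduced, and gives $\cW(\Phi_s)$.
Proposition~\ref{prop:dual} evaluates the five terms on the right for
$|\Re(s)|<1/4$.
\end{proof}

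\section{The Exact Spectral Reciprocity Formulas}\label{sec:exact}
Let $\varphi\in\pi$ now be arbitrary.

\subsection{Proof of Theorem \ref{thmA}}\label{sec:proofA}
Comparing \eqref{eq:one} with \eqref{eq:two} proves the theorem for the reduced
form $\cD_3\varphi$. By Lemma~\ref{lem:reduce}, division by
$p(\omega'_s(z_0)^{-1})$ proves it for $\varphi$. \qed

\subsection{Proof of Theorem \ref{thmB}}\label{sec:proofB}
Let $\Sigma$ be the right side of \eqref{eq:three}. By
\textsection\ref{sec:spectral} and Lemma~\ref{lem:reduce}, the terms of
$\Sigma$ and $\Sigma^\vee$ are meromorphic in the stated region. Since $\vee$ is
an involution, the theorem asserts that $\Sigma=\Sigma^\vee$.

Put $\cD=\cD_1\cD_2\cD_3$. The three factors commute, so by \eqref{eq:kill} the
constant terms of $\cD\varphi$ along all six groups $P_i^\pm$ vanish on
$T(\A)$. Order the entries of $t\in T(\A)$ by absolute value. One of the two
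consecutive ratios is at least $\langle t\rangle^{1/2}$, and so are the values
$|\alpha(t)|$ for the roots in the radical of the corresponding $P_i^\pm$. By
\eqref{eq:approx}, $\cD\varphi$ decreases rapidly on $[T]$.

On reduced forms, the functional $\varphi\mapsto\cZ(\Phi_{s_1})$ transforms by
$\Xi^{-1}$ under the diagonal torus. Put $m_i=p(\Xi(e_i(z_0))^{-1})$. By
\eqref{eq:three} and Lemma~\ref{lem:reduce}, the functional takes the value
$m_3\Sigma$ at $\cD_3\varphi$. Evaluating it at $\cD\varphi$ gives
\[
m_1m_2m_3\,\Sigma=\int_{[T]}\cD\varphi(t)\,\Xi(t)\,dt .
\]
The integral is one over the diagonal torus modulo the center. The operator
$\cD$ commutes with $\pi(w_2)$, and automorphy gives
$(\pi(w_2)\cD\varphi)(t)=\cD\varphi(w_2tw_2)$. By \eqref{eq:Xi}, the integral is
therefore invariant under $\vee$. So is $m_1m_2m_3$, because conjugation by
$w_2$ permutes the $e_i$. Finally, $m_1,m_2,m_3$ are nonzero entire functions of
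$s_1+s_2$, $s_2-s_1$ and $s_1$, respectively. Hence $\Sigma=\Sigma^\vee$. \qed

\begin{remark}
For specialization at the center it is useful to know that the four spectral
terms have no poles in the strips. For $\phi$ in a representation $\sigma$ of the
generic unitary spectrum, $\Psi(s,\phi)$ is an entire multiple of
$\Lambda(1/2+s,\pi\times\sigma)$ \cite{JPSS83,Jac09}, which is regular for
$|\Re(s)|<1/2$. Apply Cauchy's formula to $\Psi$ on small circles around the
exceptional values of $s$, where Lemma~\ref{lem:expand} holds uniformly. It
follows that $J_{\cusp}$, $J_{\Eis}$, $I_{\cusp}$ and $I_{\Eis}$ converge
absolutely and are holomorphic throughout the strips.
\end{remark}

\end{document}
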